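# A short proof of the native clique theorems for Chimera graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Boothby, King and Roy classified the block clique embeddings of a Chimera graph. They deduced that a maximum native clique minor of any induced subgraph can be found in polynomial time. We derive both theorems from one explicit formula for a block clique embedding in terms of its corners. The formula follows from comparing the westmost and eastmost corners and then counting. The proof needs no figures, no geometric case analysis and no outside results.

## 1. Definitions and results

Write $[m]=\{1,\dots,m\}$. An *interval* is a set of consecutive integers. Coordinates increase to the east and to the north.

The Chimera graph $\mathcal C_{M,N,L}$ has vertex set $[M]\times[N]\times\{0,1\}\times[L]$ and edges
$$(x,y,0,k)\sim(x+1,y,0,k),\quad (x,y,1,k)\sim(x,y+1,1,k),\quad (x,y,0,k)\sim(x,y,1,k').$$
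Thus each *cell* $(x,y)$ carries a copy of $K_{L,L}$.

Fix $n$ with $2\le n\le\min(M,N)$. The following are the definitions of [1], written in coordinates.

A *block* (an "ell block" in [1]) is a tuple $B=(I,J,x,y)$ such that $I\subseteq[M]$ and $J\subseteq[N]$ are intervals, $x$ is an endpoint of $I$, $y$ is an endpoint of $J$, and
$$|I|+|J|=n+1.$$
It is an L-shape of $n$ cells, made up of the *corner* $(x,y)$, the *horizontal arm* $(I\setminus\{x\})\times\{y\}$ and the *vertical arm* $\{x\}\times(J\setminus\{y\})$. Its *height* is $|J|$.

A *block clique embedding* is a set of $n$ blocks, any two of which share exactly one cell, lying in the horizontal arm of one and the vertical arm of the other.

(The shared cell is therefore not a corner. This is the convention in [1], where the blocks of an embedding have their horizontal parts in different rows and their vertical parts in different columns. If blocks could meet at corners, the count in Theorem A for $n=2$ would be 16 rather than 4.)

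Let $G$ be an induced subgraph of $\mathcal C_{M,N,L}$. The *horizontal wires* and *vertical wires* of a block $B$ are, respectively, the sets
$$\{(a,y,0,k):a\in I\}\qquad\text{and}\qquad\{(x,b,1,k):b\in J\},\qquad k\in[L].$$
A wire is *intact* if it lies in $V(G)$. An *ell* on $B$ is the union of an intact horizontal wire and an intact vertical wire of $B$. It induces a path on $n+1$ vertices. A *bundle* on $B$ is a possibly empty set of disjoint ells on $B$.

A *native clique embedding with chain length $n+1$* consists of one bundle on each block of a block clique embedding. Its *size* is its total number of ells. These ells are the branch sets of a clique minor of $G$. Indeed, two ells on the same block are adjacent in its corner. Two ells on different blocks use opposite sides of the $K_{L,L}$ in the shared cell, so they are disjoint and adjacent.

We prove both theorems of Boothby, King and Roy.

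**Theorem A** ([1, Theorem 1]). *The graph $\mathcal C_{n,n,L}$ has exactly $4^{n-1}$ block clique embeddings with $n$ blocks. They are in natural bijection with*
$$\{\mathsf E,\mathsf W\}\times\{\mathsf{NE},\mathsf{NW},\mathsf{SE},\mathsf{SW}\}^{n-2}\times\{\mathsf N,\mathsf S\}.$$

**Theorem B** ([1, Theorem 2 and the remark following it]). *In any induced subgraph $G$ of $\mathcal C_{M,N,L}$, the dynamic program NativeCliqueEmbed (recurrence (4) below) finds a maximum native clique embedding with chain length $n+1$. It runs in time $O(n^2MNL)$, or $O(nMNL)$ if the lengths of intact wires are tabulated first.*

For $M\le N$ and fixed $L$, the second bound gives the refined bounds of [1]: $O(N^3)$ for one chain length and $O(N^4)$ for all chain lengths.

### Previous work

Native clique embeddings generalize Choi's triangle embedding [2]. Klymko, Sullivan and Humble [3] gave an earlier algorithm for Chimera graphs with faults. Later work adapts the algorithm of [1] to Pegasus graphs [4], or optimizes over cross-shaped chains by integer programming [5].

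The only proof of Theorems A and B that I know is the original one. It has four stages:

1. It shows that the blocks have distinct heights. Two blocks of equal height are reduced, up to symmetry, to two pictured configurations, and each is excluded by examining how a third block could meet them.
2. It builds an embedding from a word by a four-case rule that moves a "working rectangle", and verifies the invariants of this construction.
3. It reads a word off an embedding in order to invert the construction.
4. It proves a recurrence for optimal partial embeddings and combines it with the classification.

### What is new

The theorems, the bijection and the algorithm, including its digraph of rectangles, are due to [1]. The contribution here is the direct proof of the Lemma below. It replaces the geometric arguments of stages 1–3 and works in any $M\times N$ grid. Theorem A then becomes a count of the ways to delete the ends of an interval, and Theorem B becomes a heaviest-path computation in a layered digraph. The same argument also gives the classification under weaker hypotheses (Section 5).

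## 2. The structure lemma

**Lemma.** *A set of $n$ blocks is a block clique embedding if and only if its members can be numbered $B_i=(I_i,J_i,x_i,y_i)$, $i\in[n]$, so that for every $i$*
$$I_i=\{x_i,x_{i+1},\dots,x_n\}\qquad\text{and}\qquad J_i=\{y_1,y_2,\dots,y_i\}.\tag{1}$$
*In that case the $x_i$ are distinct and the $y_i$ are distinct. In particular $B_i$ has height $i$, so the numbering is unique.*

*Proof.* The horizontal arm of $B=(I,J,x,y)$ meets the vertical arm of $B'=(I',J',x',y')$ exactly when
$$x'\in I\setminus\{x\}\qquad\text{and}\qquad y\in J'\setminus\{y'\}.\tag{2}$$
Write $B\to B'$ for this relation.

*Only if.* Any two of the blocks satisfy $B\to B'$ or $B'\to B$. So the corners lie in distinct columns and distinct rows.

Take the two blocks with the westmost and eastmost corners. By (2), the interval $I$ of one of them contains the columns of both these corners, and hence the columns of all the corners. Call that block $B_1$, set it aside, and repeat with the remaining blocks until only $B_n$ is left. This gives
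$$I_i\supseteq\{x_i,\dots,x_n\}\quad\text{for all } i.$$

Now fix $i$ and assume inductively that (1) holds for all $j<i$. For each such $j$ we have $y_i\notin J_j$, which rules out $B_i\to B_j$. Hence $B_j\to B_i$, and so $y_j\in J_i$. Thus
$$J_i\supseteq\{y_1,\dots,y_i\}.$$
The right sides of these two inclusions have $(n-i+1)+i=n+1=|I_i|+|J_i|$ elements in total. So both inclusions are equalities, which is (1).

*If.* Since $|J_1|=|I_n|=1$, we have $|I_1|=|J_n|=n$. So the $x_i$ are distinct and the $y_i$ are distinct. For $i<j$, the only possible common cells of $B_i$ and $B_j$ are therefore $(x_j,y_i)$ and $(x_i,y_j)$. By (1), the first lies in the horizontal arm of $B_i$ and the vertical arm of $B_j$. The second is not in $B_j$, because $x_i\notin I_j$. ∎

## 3. Proof of Theorem A

Let $M=N=n$. By the Lemma, block clique embeddings correspond bijectively to pairs of orderings $(x_1,\dots,x_n)$ and $(y_1,\dots,y_n)$ of $[n]$ for which (1) defines blocks. This condition says that each $I_i$ is an interval with endpoint $x_i$, and each $J_i$ is an interval with endpoint $y_i$.

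Equivalently, $x_1,x_2,\dots,x_{n-1}$ are obtained from $[n]$ by repeatedly deleting the east or the west end. Independently, $y_n,y_{n-1},\dots,y_2$ are obtained from $[n]$ by repeatedly deleting the north or the south end. The elements left over are $x_n$ and $y_1$.

An embedding is thus a free choice of $\mathsf E$ or $\mathsf W$ for each $i<n$, and of $\mathsf N$ or $\mathsf S$ for each $i>1$. Grouping these $2(n-1)$ letters by the index $i$ gives the bijection. ∎

The letters with index $i$ give the direction of the corner $(x_i,y_i)$ from the cell $(x_n,y_1)$, so this is the bijection of [1]. For example, the word $(\mathsf E,\mathsf{NE},\mathsf{NW},\mathsf{SE},\mathsf S)$ gives $x=(5,4,1,3,2)$ and $y=(3,4,5,2,1)$.

## 4. Proof of Theorem B

**Weights.** Suppose a block $B$ has $h$ intact horizontal wires and $v$ intact vertical wires. These wires are pairwise disjoint, and a bundle is just a matching between the two kinds. So the largest bundle on $B$ has $w(B)=\min(h,v)$ ells. Bundles on different blocks are chosen independently. We must therefore find a block clique embedding of maximum total weight.

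**Paths.** Form a digraph by regarding each block $(I,J,x,y)$ as an arc
$$\text{from}\quad (I,\;J\setminus\{y\})\quad\text{to}\quad(I\setminus\{x\},\;J).$$
Its nodes are pairs of intervals, one possibly empty, whose sizes sum to $n$. The *level* of a node is the size of its second interval. Each arc raises the level by one. Every node of positive level is the head of an arc, since its first interval has fewer than $M$ elements and so can be extended.

Blocks $B_1,\dots,B_n$ form a directed path exactly when
$$I_{i+1}=I_i\setminus\{x_i\}\quad\text{and}\quad J_i=J_{i+1}\setminus\{y_{i+1}\}\qquad(1\le i<n).\tag{3}$$
Such a path runs from level $0$ to level $n$, so $J_1=\{y_1\}$ and $I_n=\{x_n\}$, and iterating (3) gives (1). Conversely, (1) implies (3). By the Lemma, *the block clique embeddings are exactly the paths from level $0$ to level $n$.*

Let $f(R)$ be the largest weight of a path from level $0$ to the node $R$. Then $f=0$ on level $0$. On higher levels, splitting off the last arc gives
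$$f(R)=\max\{\,f(\operatorname{tail}B)+w(B)\;:\;\operatorname{head}B=R\,\}.\tag{4}$$
Evaluate (4) level by level, and trace back the maximizing arcs from a best node on level $n$. Put a largest bundle on each of these $n$ blocks. The result is a maximum native clique embedding.

This is the algorithm NativeCliqueEmbed. A node $(I,J)$ on levels $1,\dots,n-1$ is the working rectangle $R=I\times J$ of [1], and $f(R)$ is their $\|\mathit{maxPartialEmbedding}(R)\|$.

**Time.** A block is determined by its corner, its height and the directions of its two arms. So there are at most $4nMN$ arcs, and (4) examines each once. Computing a weight directly takes time $O(nL)$, for a total of $O(n^2MNL)$.

Alternatively, first record for each vertex $(x,y,0,k)$ the length of the longest intact wire running east from it. This length is $0$ if the vertex is not in $G$, and otherwise is one more than the value at $(x+1,y,0,k)$. Do the same northwards for the vertices $(x,y,1,k)$. The table takes time $O(MNL)$ to fill, and one lookup then decides whether a wire is intact. Each weight now costs $O(L)$, for a total of $O(nMNL)$. ∎

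## 5. Remarks

**Completeness of the classification.** The optimality claim in Theorem B requires that *every* block clique embedding in the $M\times N$ grid be a path of working rectangles. The arXiv version of [1] checks that going from a word to an embedding and back returns the same word. It does not separately argue that an arbitrary embedding is recovered from its word, or that an embedding in a larger grid lies in an $n\times n$ square. Formula (1) supplies both facts; the square is $I_1\times J_n$.

**The L-shape is forced.** Define a *cross* in the same way as a block, but allow $x\in I$ and $y\in J$ to be arbitrary points, and require only $|I|+|J|\le n+1$. This admits T-shapes, plus-shapes and shapes with fewer than $n$ cells.

**Corollary.** *If $n$ crosses pairwise satisfy $B\to B'$ or $B'\to B$, then they are blocks and form a block clique embedding.*

*Proof.* The "only if" argument used just the relation (2), the fact that each $I$ is an interval, the memberships $x\in I$ and $y\in J$, and the bound $|I|+|J|\le n+1$. So (1) holds, with distinct $x_i$ and distinct $y_i$. It follows that $|I_i|+|J_i|=n+1$. It also follows that $I_i\setminus\{x_i\}$ and $J_i\setminus\{y_i\}$ are intervals or empty, so $x_i$ and $y_i$ are endpoints. The crosses are therefore blocks, and the "if" half of the Lemma applies. ∎

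**Related ideas.** The one-dimensional relation "$x'\in I$" between pointed intervals defines an interval catch digraph, a notion due to Maehara [6]. No result about these digraphs is used here. The count of $2^{n-1}$ orderings obtained by deleting the ends of an interval is folklore.
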